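\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{A Short Proof of the Integral Formula for the Number of Interference Alignment Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gonz\'alez, Beltr\'an and Santamar\'ia showed that, when the linear interference alignment (IA) problem for the $K$-user MIMO channel has as many equations as unknowns, its number of solutions is a scaled integral of a squared determinant. In this paper we prove their formula, for arbitrary networks and arbitrary unitarily invariant open domains, by counting in two ways the solutions that lie in a small ball. One count uses symmetry, and the other is a change of variables in $\C^n$. The geometry of the solution variety is not needed, and neither is any earlier result on feasibility. A Gaussian form of the formula then gives the spherical, square symmetric and single-beam versions without computing the volume of any tube.
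\end{abstract}

\section{Introduction}

Interference alignment (IA) confines the undesired signals at each receiver of a wireless network to a small subspace \cite{CJ}. For constant multiple-input multiple-output (MIMO) channels without symbol extensions, designing such a scheme means solving a system of bilinear equations. Whether a generic channel admits a solution has been studied in \cite{Yetis,RLL,BCT,Test}. When equations and unknowns are equal in number, one can also ask how many solutions there are. The answer has been expressed as a mixed volume for single-beam networks \cite{Yetis}, and by Schubert calculus in \cite{BCT}.

Gonz\'alez, Beltr\'an and Santamar\'ia \cite{GBS} found an answer of a different kind, suited to Monte Carlo estimation. It is an integral of $|\det\Psi|^2$, where $\Psi$ is the linearization of the IA equations. Their proof, the only one we know, applies the double fibration theorem of \cite{BCSS} to the solution variety, transports the fiber integrals by isometries, and computes the Jacobian of an implicit function. It imports from \cite{Test} the fact that the number of solutions is almost everywhere a finite constant. The two explicit versions of the formula are then reached through volumes of tubes. For square channels this requires a long perturbation analysis of the distance to the unitary group.

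The contribution of this paper is a simpler proof of all four theorems of \cite{GBS}. We integrate over the channels the number of solutions in a small ball. By symmetry, the ball receives its proportional share of all the solutions. On the other hand, in affine coordinates the IA equations give one block of each channel matrix as an explicit polynomial in the remaining data, so the same integral can be computed by substitution. Shrinking the ball to its center gives the formula. Finiteness of the count is a by-product, and its constancy takes a few lines of field theory. The only integration theorem needed beyond those of a first course in measure theory is the Euclidean change of variables with multiplicities. The argument allows a weight at no extra cost, and a Gaussian weight replaces the tubes.

The formulas, and the use of unitary symmetry to reduce to a single base point, are due to \cite{GBS}. Solving the IA equations for a corner block appears in \cite{RLL,BCT}. Averaging over a compact group is the basic device of integral geometry \cite{Howard}, and finding the local density of the zeros of a random system is the idea of the Kac--Rice method. In that direction the closest works are \cite{BLLP}, which counts lines on hypersurfaces by a Gaussian determinant, and \cite{Stecconi}, which differentiates the expected counting measure. We do not invoke a Kac--Rice theorem. The delicate point in such theorems is to pass from almost every level of a random map to a prescribed level \cite{AAL}. It does not arise here, because the level is itself a block of the channel and is integrated over.

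Section \ref{sec:model} fixes the model. Section \ref{sec:main} states the main results and Section \ref{sec:special} the two special cases. Appendix \ref{app:prelim} collects three standard facts, and the remaining appendices prove the theorems. The central argument is Appendix \ref{app:1}.

\section{System model and background material}\label{sec:model}

\subsection{Linear IA}

There are $K\geq2$ users. User $k$ has $M_k$ transmit antennas, $N_k$ receive antennas and $d_k$ streams. As in \cite{GBS}, we assume $1\leq d_k\leq\min(M_k,N_k)$ and $d_kd_l<N_kM_l$ for $k\neq l$. The spaces of interfering channels and of decoders and precoders are
\[
\CH=\prod_{k\neq l}\C^{N_k\times M_l},\qquad
\CS=\prod_k\mathbb{G}_{d_k,N_k}\times\prod_l\mathbb{G}_{d_l,M_l},
\]
where $\mathbb{G}_{d,N}$ is the Grassmannian of $d$-dimensional subspaces of $\C^N$. A subspace is represented by any matrix whose columns form a basis of it. For $H\in\CH$, let $Z(H)$ be the set of $(U,V)\in\CS$ such that
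\begin{equation}\label{eq:IA}
U_k^TH_{kl}V_l=0,\qquad k\neq l.
\end{equation}
This set is written $\pi_1^{-1}(H)$ in \cite{GBS}. Throughout the paper, unknowns and equations are equal in number (the case $s=0$ of \cite{GBS}):
\begin{equation}\label{eq:n}
n:=\sum_kd_k(N_k+M_k-2d_k)=\sum_{k\neq l}d_kd_l.
\end{equation}
Feasibility is not assumed. Spaces of matrices carry the Frobenius norm $\|\cdot\|$ and the associated Lebesgue measure.

\subsection{The generic number of solutions}

The next lemma is the classical argument that all generic points of an affine space are conjugate; see \cite{Yale} for background on automorphisms of $\C$.

\begin{lemma}\label{lem:D}
There is $D\in\{0,1,\ldots,\infty\}$ such that $\#Z(H)=D$ for almost every $H\in\CH$.
\end{lemma}

\begin{IEEEproof}
Outside the zero sets of countably many nonzero polynomials, the entries of a channel are algebraically independent over $\Q$. Let $H$ and $H'$ be two such channels. Complete the entries of each to a transcendence basis of $\C$ over $\Q$, and choose a bijection between the bases that takes $H$ to $H'$. It induces an isomorphism of the fields they generate, which extends to an automorphism $\tau$ of their algebraic closure $\C$. Applied entrywise, $\tau$ permutes $\CS$, and $\tau(U_k^TH_{kl}V_l)=\tau(U_k)^TH'_{kl}\tau(V_l)$. So $\tau$ maps $Z(H)$ bijectively onto $Z(H')$.
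\end{IEEEproof}

\section{The number of IA solutions}\label{sec:main}

\subsection{Preliminaries}

Let $X_k\in\C^{(N_k-d_k)\times d_k}$ and $Y_l\in\C^{(M_l-d_l)\times d_l}$, and write
\[
U_k=\begin{pmatrix}I\\X_k\end{pmatrix},\qquad
V_l=\begin{pmatrix}I\\Y_l\end{pmatrix},\qquad
H_{kl}=\begin{pmatrix}R_{kl}&A_{kl}\\B_{kl}&C_{kl}\end{pmatrix},
\]
with $R_{kl}$ of size $d_k\times d_l$. By (\ref{eq:n}), both $z=(X,Y)$ and $R=(R_{kl})$ range over $\C^n$. We use $z$ to identify $\C^n$ with an open subset of $\CS$. Let $\CH_I\subset\CH$ be the subspace $R=0$, and split a channel as $H=(R,W)$, where $W\in\CH_I$ consists of the blocks $A,B,C$. Multiplying out (\ref{eq:IA}) gives
\begin{equation}\label{eq:F}
z\in Z(R,W)\iff R=F_W(z),\qquad
F_W(z):=-\bigl(X_k^TB_{kl}+A_{kl}Y_l+X_k^TC_{kl}Y_l\bigr)_{k\neq l}.
\end{equation}
Thus $F_W(0)=0$ and $F_W'(0)=-\Psi(W)$, where
\[
\Psi=\Psi(W):\ (X,Y)\longmapsto\bigl(X_k^TB_{kl}+A_{kl}Y_l\bigr)_{k\neq l}
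\]
is the $n\times n$ matrix of \cite{GBS}. Note that $\det(\Psi\Psi^*)=|\det\Psi|^2$.

Let $\CU_N$ denote the unitary group. An element $g=(P,Q)$ of $\mathcal{G}=\prod_k\CU_{N_k}\times\prod_l\CU_{M_l}$ acts by
\[
g(U,V)=(P_kU_k,\,Q_lV_l),\qquad gH=(\overline{P_k}H_{kl}Q_l^*).
\]
The action is transitive on $\CS$ and isometric on $\CH$, and $Z(gH)=gZ(H)$. Sets and functions on $\CH$ are called \emph{invariant} if they are preserved by $\mathcal{G}$. This is the invariance required in \cite{GBS}, since $g^{-1}H=(P_k^TH_{kl}Q_l)$.

We give $\CS$ its usual invariant volume, whose density in the coordinates $z$ equals $1$ at $z=0$. Lemma \ref{lem:vol} in Appendix \ref{app:prelim} shows that $\Vol(\CS)=\pi^nc$, where
\begin{equation}\label{eq:c}
c=\prod_k\gamma(d_k,N_k)\,\gamma(d_k,M_k),\qquad
\gamma(d,N)=\prod_{j=1}^d\frac{\Gamma(j)}{\Gamma(N-d+j)}.
\end{equation}

\subsection{Main results}

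Theorems \ref{th:1}--\ref{th:4} contain the theorems with the same numbers in \cite{GBS}. In all of them, $D$ is the number of IA solutions of almost every channel, as in Lemma \ref{lem:D}.

\begin{theorem}\label{th:1}
The number $D$ is finite. For every invariant open set $\Omega\subseteq\CH$ and every continuous invariant function $w:\CH\to[0,\infty)$,
\begin{equation}\label{eq:main}
D\int_\Omega w(H)\,dH=\Vol(\CS)\int_{\Omega\cap\CH_I}w(W)\,|\det\Psi(W)|^2\,dW,
\end{equation}
with the convention $0\cdot\infty=0$. In particular, if $0<\Vol(\Omega)<\infty$, then
\[
D=\frac{\Vol(\CS)}{\Vol(\Omega)}\int_{\Omega\cap\CH_I}\det(\Psi\Psi^*)\,dW.
\]
\end{theorem}

\begin{IEEEproof}
See Appendix \ref{app:1}.
\end{IEEEproof}

Let $G\in\CH$ have independent $CN(0,1)$ entries, that is, entries with density $\pi^{-1}e^{-|x|^2}$. Let $G^\circ\in\CH_I$ be the result of setting its blocks $R_{kl}$ to zero.

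\begin{theorem}\label{th:2}
Let $\Theta\in\CH_I$ be uniformly distributed on the product of spheres $\|\Theta_{kl}\|=1$, $k\neq l$. Then
\[
D=c\;\E|\det\Psi(G^\circ)|^2
=c\,\prod_{k\neq l}\frac{\Gamma(N_kM_l)}{\Gamma(N_kM_l-d_kd_l)}\;\E|\det\Psi(\Theta)|^2.
\]
\end{theorem}

\begin{IEEEproof}
See Appendix \ref{app:2}.
\end{IEEEproof}

\begin{remark}
The last constant is the one displayed in \cite[Th.~2]{GBS}, because
\[
\gamma(d,N)=\frac{\Gamma(2)\cdots\Gamma(d)\cdot\Gamma(2)\cdots\Gamma(N-d)}{\Gamma(2)\cdots\Gamma(N)}.
\]
Theorem \ref{th:2} also shows that $D>0$ exactly when the polynomial $\det\Psi$ is not identically zero. This is the feasibility criterion of \cite{Test} under (\ref{eq:n}).
\end{remark}

\subsection{Example: the $(2\times2,1)^3$ system}

Take $K=3$, $M_k=N_k=2$ and $d_k=1$. All blocks are scalars, $c=1$, and
\[
\det\Psi=\pm B_{12}B_{23}B_{31}A_{13}A_{21}A_{32}\pm B_{13}B_{21}B_{32}A_{12}A_{23}A_{31}.
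\]
The two monomials are orthonormal under the Gaussian law, so Theorem \ref{th:2} gives the known value $D=2$.

\section{Special cases}\label{sec:special}

\subsection{The square symmetric case}

Suppose that $M_k=N_k=N$ and $d_k=d$ for all $k$, and that $K\geq3$. Then (\ref{eq:n}) reads $2N=(K+1)d$, so $N\geq2d$.

\begin{theorem}\label{th:3}
Let the matrices $A_{kl}^*$ and $B_{kl}$, $k\neq l$, be independent and uniformly distributed on the Stiefel manifold of $(N-d)\times d$ matrices with orthonormal columns. Then
\[
D=c\,\kappa^{K(K-1)}\,\E|\det\Psi|^2,\qquad
\kappa=\prod_{j=1}^d\frac{\Gamma(N-j+1)}{\Gamma(N-d-j+1)}.
\]
\end{theorem}

\begin{IEEEproof}
See Appendix \ref{app:3}.
\end{IEEEproof}

\begin{remark}
In \cite{GBS} the constant is written in terms of $\Vol(\CU_a)=(2\pi)^{a(a+1)/2}/(\Gamma(1)\cdots\Gamma(a))$. The two forms agree, since
\[
\frac{2^{d^2}\Vol(\CU_{N-d})^2}{\Vol(\CU_N)\Vol(\CU_{N-2d})}=\frac{\kappa}{\pi^{d^2}},
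\qquad \Vol(\CS)=\pi^{K(K-1)d^2}c.
\]
\end{remark}

\subsection{The single-beam case}

\begin{theorem}\label{th:4}
Suppose that $d_k=1$ for all $k$. Let $J$ be the binary matrix with a one wherever the entry of $\Psi$ is not identically zero. Then
\[
D=\frac{\per(J)}{\prod_k(N_k-1)!\,\prod_l(M_l-1)!}.
\]
This is also the number of binary $K\times K$ matrices with zero diagonal, row sums $K-N_k$ and column sums $M_l-1$.
\end{theorem}

\begin{IEEEproof}
See Appendix \ref{app:4}.
\end{IEEEproof}

\section{Conclusion}

The integral formula of \cite{GBS} follows from two properties of the IA equations: they are unitarily invariant, and they can be solved for a corner block of the channel. Its explicit versions follow from one Gaussian identity, by polar coordinates, Gram--Schmidt orthogonalization and the orthogonality of monomials.

\appendices

\section{Mathematical preliminaries}\label{app:prelim}

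\subsection{Change of variables with multiplicities}

If $F:\C^n\to\C^n$ is a polynomial map, $\Delta\subset\C^n$ is compact and $h\geq0$ is a Borel function, then
\begin{equation}\label{eq:area}
\int_{\C^n}h(R)\,\#\{z\in\Delta:F(z)=R\}\,dR=\int_\Delta h(F(z))\,|\det F'(z)|^2\,dz.
\end{equation}
This is the Euclidean area formula \cite[Sec.~3.2]{Federer}, the real Jacobian of $F$ being $|\det F'|^2$. To deduce it from the usual change of variables, cut the part of $\Delta$ where $\det F'\neq0$ into countably many Borel pieces, on each of which $F$ is the restriction of a diffeomorphism, and add. The rest of $\Delta$ contributes to neither side, since its image is null by Sard's theorem.

\subsection{Gaussian matrices}

A standard Gaussian vector in $\C^a$ has a uniform direction, independent of its length. Its squared length has the $\mathrm{Gamma}(a)$ density $u^{a-1}e^{-u}/\Gamma(a)$, whose $p$th moment is $\Gamma(a+p)/\Gamma(a)$. The next lemma is Bartlett's decomposition (see \cite{Goodman} for the complex case), with the columns confined to nested subspaces.

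\begin{lemma}\label{lem:QR}
Let $E_1\subseteq\cdots\subseteq E_N\subseteq\C^N$ be subspaces with $\dim E_j\geq j$. Consider a matrix with independent columns, the $j$th being standard Gaussian in $E_j$. Factor it as $OT$, with $O$ unitary and $T$ upper triangular with positive diagonal. Then $O$ and the entries $t_{ij}$, $i\leq j$, are independent, with
\[
t_{ij}\sim CN(0,1)\quad(i<j),\qquad t_{jj}^2\sim\mathrm{Gamma}(\dim E_j-j+1).
\]
Given the columns $o_1,\ldots,o_{j-1}$ of $O$, the column $o_j$ is a uniform unit vector of $E_j$ orthogonal to them.
\end{lemma}

\begin{IEEEproof}
Condition on the first $j-1$ columns of the matrix. The $j$th column splits into its coordinates $t_{ij}$ along $o_1,\ldots,o_{j-1}\in E_j$, which are independent $CN(0,1)$, and an independent standard Gaussian vector $t_{jj}o_j$ in their orthogonal complement in $E_j$. Separate the length and direction of this vector, and use induction on $j$.
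\end{IEEEproof}

\subsection{The volume of the Grassmannians}

Let $\sigma$ be the invariant probability measure on $\CS$. For each $y\in\CS$, it is the law of $gy$ when $g$ is Haar distributed on $\mathcal{G}$.

\begin{lemma}\label{lem:vol}
On $\C^n\subset\CS$ the measure $\sigma$ has a positive continuous density $\rho$, and $1/\rho(0)=\Vol(\CS)=\pi^nc$.
\end{lemma}

\begin{IEEEproof}
It suffices to treat one factor $\mathbb{G}_{d,N}$. A uniform subspace is the column span of a standard Gaussian matrix $\binom{G_1}{G_2}$, with $G_1$ of size $d\times d$. Its coordinate is $X=G_2G_1^{-1}$. Conditioning on $G_1$ shows that $X$ has the positive continuous density
\[
\pi^{-d(N-d)}\,\E\Bigl[|\det G_1|^{2(N-d)}e^{-\|XG_1\|^2}\Bigr].
\]
By Lemma \ref{lem:QR}, $|\det G_1|^2$ is a product of independent $\mathrm{Gamma}(j)$ variables, $1\leq j\leq d$. So the density at $X=0$ is $\pi^{-d(N-d)}/\gamma(d,N)$. Finally, the volume measure is $\Vol(\CS)\sigma$ and has density $1$ at the origin.
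\end{IEEEproof}

\section{Proof of Theorem \ref{th:1}}\label{app:1}

Let $f\geq0$ be a continuous invariant function on $\CH$ with compact support, not identically zero. Let $\Delta_r\subset\C^n\subset\CS$ be the closed ball of radius $r>0$ about $0$, and put
\[
\nu_r(H)=\#(Z(H)\cap\Delta_r),\qquad I_r=\int_{\CH}f(H)\,\nu_r(H)\,dH.
\]
The function $\nu_r$ is Borel. Indeed, $\{\nu_r\geq j\}$ is the projection of the set of tuples $(H,z_1,\ldots,z_j)$ with distinct $z_i\in Z(H)\cap\Delta_r$, which is a countable union of compact sets. We compute $I_r$ in two ways.

\emph{By symmetry.} For Haar distributed $g$, each solution $y\in Z(H)$ satisfies $gy\in\Delta_r$ with probability $\sigma(\Delta_r)>0$. Hence the mean of $\nu_r(gH)$ is $D\sigma(\Delta_r)$ for almost every $H$, also when $D=\infty$. Replacing $\nu_r(H)$ by $\nu_r(gH)$ does not change $I_r$, because $f$ and $dH$ are invariant. Averaging over $g$ gives
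\begin{equation}\label{eq:first}
I_r=D\int_{\CH}f(H)\,dH\,\int_{\Delta_r}\rho(z)\,dz.
\end{equation}

\emph{By substitution.} According to (\ref{eq:F}), $\nu_r(R,W)$ counts the $z\in\Delta_r$ with $F_W(z)=R$. Apply (\ref{eq:area}) for each fixed $W$, and then integrate over $W$:
\begin{equation}\label{eq:second}
I_r=\int_{\Delta_r}\phi(z)\,dz,\qquad
\phi(z)=\int_{\CH_I}f(F_W(z),W)\,|\det F_W'(z)|^2\,dW.
\end{equation}
The last integrand is continuous in $(z,W)$ and vanishes for $W$ outside a fixed compact set. So $\phi$ is finite and continuous, and comparison with (\ref{eq:first}) shows that $D<\infty$.

Divide (\ref{eq:first}) and (\ref{eq:second}) by the Lebesgue measure of $\Delta_r$ and let $r\to0$. The result is $D\rho(0)\int f=\phi(0)$. Since $\rho(0)=1/\Vol(\CS)$, $F_W(0)=0$ and $F_W'(0)=-\Psi(W)$, this says that
\[
D\int_{\CH}f(H)\,dH=\Vol(\CS)\int_{\CH_I}f(W)\,|\det\Psi(W)|^2\,dW.
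\]
The identity also holds for $f=0$. Now take
\[
f_j(H)=w(H)\min\bigl\{1,\ j\operatorname{dist}(H,\CH\setminus\Omega),\ \max(j-\|H\|,0)\bigr\},
\]
where the distance to the empty set is $\infty$. These functions are continuous, invariant and compactly supported, and they increase to $w\mathbf{1}_\Omega$. Monotone convergence gives (\ref{eq:main}). \hfill$\blacksquare$

\section{Proof of Theorem \ref{th:2}}\label{app:2}

Let $m=\dim_\C\CH$, and take for $w$ the density $\pi^{-m}e^{-\|H\|^2}$ of $G$. Its restriction to $\CH_I$ is $\pi^{-n}$ times the density of $G^\circ$. Thus (\ref{eq:main}) becomes
\begin{equation}\label{eq:gauss}
D\,\Pr(G\in\Omega)=c\;\E\bigl[\mathbf{1}_\Omega(G^\circ)\,|\det\Psi(G^\circ)|^2\bigr].
\end{equation}
The choice $\Omega=\CH$ gives the first equality of the theorem.

For the second, write $G^\circ_{kl}=r_{kl}\Theta_{kl}$. The radii are independent of each other and of $\Theta$, and $r_{kl}^2\sim\mathrm{Gamma}(N_kM_l-d_kd_l)$. The link $(k,l)$ enters exactly $d_kd_l$ rows of $\Psi$, and it does so linearly. Hence
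\[
|\det\Psi(G^\circ)|^2=|\det\Psi(\Theta)|^2\prod_{k\neq l}r_{kl}^{2d_kd_l}.
\]
Take expectations, using $\E\,r_{kl}^{2d_kd_l}=\Gamma(N_kM_l)/\Gamma(N_kM_l-d_kd_l)$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{th:3}}\label{app:3}

Use Lemma \ref{lem:QR} to factor $G=OT$ and $G^\circ=O^\circ T^\circ$ link by link. For $G$, every $E_j$ is $\C^N$. For $G^\circ$, the first $d$ of them are $\{0\}\times\C^{N-d}$ instead. So the laws of $T$ and $T^\circ$ differ only in the first $d$ diagonal entries of each link, whose squares are $\mathrm{Gamma}(N-j+1)$ and $\mathrm{Gamma}(N-d-j+1)$, respectively. Dividing these densities, we find that the law of $T^\circ$ has density
\[
\lambda(T)=\prod_{k\neq l}\Bigl(\kappa\prod_{j=1}^d(T_{kl})_{jj}^{-2d}\Bigr)
\]
with respect to the law of $T$.

Apply (\ref{eq:gauss}) to the invariant open set
\[
\Omega_\epsilon=\{H:\|H_{kl}^*H_{kl}-I\|<\epsilon\text{ for all }k\neq l\}.
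\]
Membership in $\Omega_\epsilon$ depends only on the triangular factors, and $\Pr(T\in\Omega_\epsilon)>0$. For a fixed tuple $t$ of upper triangular matrices we have $O^\circ t\in\CH_I$, and $h(t)=\E|\det\Psi(O^\circ t)|^2$ is continuous in $t$. Since $O^\circ$ is independent of $T^\circ$, equation (\ref{eq:gauss}) reads
\[
D=c\;\E\bigl[\lambda(T)h(T)\mid T\in\Omega_\epsilon\bigr].
\]
As $\epsilon\to0$, the condition $T\in\Omega_\epsilon$ forces $T\to I$ uniformly, by continuity of the Cholesky factorization. Therefore
\[
D=c\,\lambda(I)h(I)=c\,\kappa^{K(K-1)}\,\E|\det\Psi(O^\circ)|^2.
\]

It remains to find the law of the blocks $A,B$ of one link of $O^\circ$; different links are independent. This matrix is unitary with a zero corner, so $A^*$ and $B$ have orthonormal columns. By the last assertion of Lemma \ref{lem:QR}, $B$ is uniform, and given $B$ the last $N-d$ columns are a uniform orthonormal basis of the orthogonal complement of the first $d$. The conditional law of $A$ is thus invariant under $A\mapsto AQ$ for $Q\in\CU_{N-d}$. So $A^*$ is uniform and independent of $B$. \hfill$\blacksquare$

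\section{Proof of Theorem \ref{th:4}}\label{app:4}

When every $d_k$ is $1$, the nonzero entries of $\Psi(G^\circ)$ are independent $CN(0,1)$ variables. As in \cite{GBS}, the nonzero terms in the expansion of the determinant are orthogonal, and here each has mean square $1$. Hence $\E|\det\Psi(G^\circ)|^2=\per(J)$. Since $\gamma(1,N)=1/(N-1)!$, Theorem \ref{th:2} gives the first claim.

The permanent counts the bijections that match each link $(k,l)$ with one of the $N_k-1$ entries of $X_k$ or one of the $M_l-1$ entries of $Y_l$. Record a one in position $(k,l)$ of a $K\times K$ matrix if the link is matched into $Y_l$, and put zeros elsewhere. Column $l$ then has sum $M_l-1$, and row $k$ has sum $(K-1)-(N_k-1)=K-N_k$. Conversely, each binary matrix with zero diagonal and these sums fixes the set of links matched into each $X_k$ and each $Y_l$. It therefore arises from exactly $\prod_k(N_k-1)!\prod_l(M_l-1)!$ bijections. \hfill$\blacksquare$

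\end{document}
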